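\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Floer homology of two real forms]
{A short calculation of the Floer homology of two real forms in a
Hermitian symmetric space of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Iriyeh, Sakai and Tasaki that the
intersection points of two transverse real forms in a monotone Hermitian
symmetric space of compact type form a basis of their Floer homology over
$\Z_2$. The known proof depends on a structure theorem for the intersection
and on a regularity theorem for K\"ahler manifolds of non-negative curvature.
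We replace the first by differentiating a rotation, and the second by
Liouville's theorem. The method also applies to pairs of real flag manifolds.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,J_0,\omega)$ be a closed K\"ahler manifold. By a {\it real form} of
$M$ we mean the fixed point set, assumed non-empty, of an anti-holomorphic
involutive isometry. It is a Lagrangian submanifold. To two transverse
Lagrangian submanifolds $L_0,L_1$, Floer \cite{Floer} attached a chain complex
which is generated by $L_0\cap L_1$ and whose boundary operator counts
holomorphic strips. Oh \cite{Oh93} extended the construction to the monotone
case. The homology $HF(L_0,L_1:\Z_2)$ of this complex is invariant under
Hamiltonian isotopies.

In 1995, Oh \cite{Oh95} used this invariant to prove the Arnold--Givental
inequality for monotone real forms in Hermitian symmetric spaces of compact
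type. Bai, Shelukhin, Wang and Xu \cite{BSWX} have recently established the
inequality in general. These results compare a real form with its own
Hamiltonian images. For two real forms that need not even be diffeomorphic,
Iriyeh, Sakai and Tasaki obtained the following theorem. Our purpose is to give
a simpler proof of it.

\begin{thm}[\cite{IST}]\label{thm:main}
Suppose that $M$ is a monotone Hermitian symmetric space of compact type, and
that $L_0,L_1\subset M$ are transverse real forms with minimal Maslov numbers
at least $3$. Then the Floer boundary operator over $\Z_2$ is zero, so that
$$
HF(L_0,L_1:\Z_2)\cong\bigoplus_{p\in L_0\cap L_1}\Z_2[p].
$$
\end{thm}

Hamiltonian invariance then gives

\begin{cor}
In this situation, $\#(L_0\cap\phi L_1)\ge\#(L_0\cap L_1)$ for every
Hamiltonian diffeomorphism $\phi$ such that $\phi L_1$ is transverse to $L_0$.
\end{cor}

The idea of \cite{IST}, which we keep, is to pair a strip starting at $p$ with
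its image under the geodesic symmetry $s_p$. Most of the work lies in two
theorems that make this pairing possible. Both are quoted in \cite{IST}, and
we use neither.

The first says that $s_p$ fixes every point of $L_0\cap L_1$. Tanaka and Tasaki
\cite{TT} proved it by studying intersections of maximal tori, and a second
proof \cite{ITT} uses symmetric triads. The simplest earlier proof that we know
is due to Ikawa, Iriyeh, Okuda, Sakai and Tasaki \cite[Lemma 4.1]{IIOST}; see
also \cite{BIO}. It realizes $M$ as an adjoint orbit and the real forms as
linear sections, shows that the intersection points commute in the Lie
algebra, and then converts commutativity into the statement about $s_p$.
Lemma \ref{lem:rotation} below uses transversality in a similar way, but needs
none of this preparation. The velocity of the rotation about $p$ at another
intersection point is normal to both real forms, and so it is zero.

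The second is Oh's theorem \cite{Oh97} that $J_0$ is regular for totally
geodesic Lagrangian submanifolds when the holomorphic bisectional curvature is
non-negative. Our Proposition \ref{pro:regular} involves no curvature. After
Schwarz reflection, an element of the cokernel pairs with each holomorphic
vector field to give a bounded entire function, and this function must vanish.
It is well known that holomorphic vector fields give regularity for spheres
\cite[Section 7.4]{MS}, and for discs on a homogeneous Lagrangian submanifold
\cite[Lemma 3.3.1]{EL}. The argument for discs uses fields tangent to the
boundary condition. Reflection lets us use fields tangent to neither $L_0$ nor
$L_1$.

Thus Theorem \ref{thm:main} follows from three arguments of a paragraph or two
each: Lemma \ref{lem:rotation} and Propositions \ref{pro:regular} and
\ref{pro:vanishing}. Apart from textbook facts, they require only the
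foundations of monotone Floer theory. The geodesic symmetry itself turns out to
be dispensable, and we also obtain

\begin{thm}\label{thm:flag}
The conclusion of Theorem \ref{thm:main} holds for any two transverse real flag
manifolds, with minimal Maslov numbers at least $3$, in a monotone complex flag
manifold.
\end{thm}

A calculation of this Floer homology was announced in \cite{talk} for pairs
defined by commuting involutions. No commutativity is assumed here.

Section 2 recalls the general Floer theory that we need. Section 3 treats
rotations, and Section 4 completes the proof of Theorem \ref{thm:main}.
Theorem \ref{thm:flag} is proved in Section 5, which is not needed for
Theorem \ref{thm:main}.

\section{Review of Lagrangian Floer homology}

The material in this section is standard. Let $(M,\omega)$ be closed, simply
connected and {\it monotone}, which means that for some $\alpha>0$ every sphere
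$v$ satisfies $\int_v\omega=\alpha c_1(v)$. Let $L_0,L_1$ be transverse closed
Lagrangian submanifolds such that
\begin{equation}\label{eq:monotone}
\int_w\omega=\frac{\alpha}{2}\,\mu(w)
\end{equation}
for every disc $w$ with boundary on $L_0$ or on $L_1$, where $\mu$ is the
Maslov index. We assume that the {\it minimal Maslov number} of each $L_k$, the
positive generator of the group of these indices, is at least $3$.

Condition \eqref{eq:monotone} is automatic for a real form
$\mathrm{Fix}(\sigma)$. Indeed, $\sigma$ reverses the signs of area and of
Maslov index. Gluing $w$ to $\sigma\circ w$, with the orientation of the latter
reversed, therefore gives a sphere of area $2\int_w\omega$ and Chern number
$\mu(w)$.

Let $J=\{J_t\}_{0\le t\le1}$ be a family of compatible almost complex
structures, and write $z=s+it$. A {\it $J$-strip from $p$ to $q$}, where
$p,q\in L_0\cap L_1$, is a smooth map $u:\R\times[0,1]\to M$ of finite energy
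$E(u)=\int u^*\omega$ such that
\begin{equation}\label{eq:strip}
\partial_su+J_t\,\partial_tu=0,\qquad u(s,k)\in L_k\quad(k=0,1),
\end{equation}
and $u(s,\cdot)$ tends to $p$ as $s\to-\infty$ and to $q$ as $s\to+\infty$.
Linearizing \eqref{eq:strip} gives a Fredholm operator $D_u$. It maps the
$W^{1,r}$ sections of $u^*TM$ that are tangent to $L_k$ along $t=k$ to the
$L^r$ sections, where $r>2$. Its index is denoted by $\mu(u)$, and is zero if
$u$ is constant. We call $J$ {\it regular} if $D_u$ is onto for every $J$-strip
$u$. Let $\cM_J(p,q)$ be the set of $J$-strips of index one from $p$ to $q$,
modulo translation in $s$. When these sets are finite, put
$$
\partial_Jp=\sum_{q\in L_0\cap L_1}\#\cM_J(p,q)\cdot q \pmod 2 .
$$

\begin{thm}[{\cite[Theorems 4.4, 5.1]{Oh93}}]\label{thm:Oh}
For $J$ in a $C^\infty$-dense set $\mathcal J^*$ of regular families,
$\partial_J$ is defined and has square zero. Its homology $HF(L_0,L_1:\Z_2)$
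does not depend on $J\in\mathcal J^*$, and is invariant under Hamiltonian
isotopies.
\end{thm}

We use four facts from the construction of this homology; see
\cite{Floer2,Oh93,OhBook}.

\begin{enumerate}
\item[(F1)] If $J_t=J_0$ is K\"ahler for all $t$, then
$D_u=\nabla_s+J_0\nabla_t$. Its cokernel is isomorphic to the space of smooth
sections $\eta$ of $u^*TM$ that tend to $0$ uniformly as $|s|\to\infty$ and
solve the adjoint problem
\begin{equation}\label{eq:adjoint}
\nabla_s\eta-J_0\nabla_t\eta=0,\qquad \eta(s,k)\in TL_k\quad(k=0,1).
\end{equation}
\item[(F2)] Any two strips $u,v$ from $p$ to $q$, possibly for different
families $J$, satisfy $E(u)-E(v)=\frac\alpha2(\mu(u)-\mu(v))$.
\item[(F3)] If $J^\nu\to J$, then a sequence of $J^\nu$-strips of bounded
energy and fixed index $m$ has a subsequence converging to a chain of
$J$-strips with disc and sphere bubbles. The indices of the strips, the Maslov
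indices of the discs and twice the Chern numbers of the spheres add up to $m$.
If the limit is a single strip, the convergence is in $W^{1,r}$ after
translation.
\item[(F4)] If $J$ is regular, then each point of $\cM_J(p,q)$ has arbitrarily
small neighbourhoods that contain exactly one point of $\cM_{J'}(p,q)$ for all
$J'$ close enough to $J$. This is the implicit function theorem.
\end{enumerate}

These facts imply that any regular family computes $HF$, whether or not it lies
in $\mathcal J^*$. We include the usual argument
(cf.\ \cite[Proposition 4.5]{Oh95}).

\begin{lem}[Compactness]\label{lem:compact}
If $J$ is regular, then each $\cM_J(p,q)$ is finite, and
$\partial_{J'}=\partial_J$ for all $J'\in\mathcal J^*$ close enough to $J$.
\end{lem}

\begin{proof}
Let $J^\nu\to J$ and $[u_\nu]\in\cM_{J^\nu}(p,q)$. By (F2) the energy of
$u_\nu$ is independent of $\nu$, so (F3) applies with $m=1$. A non-constant
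$J$-strip $v$ has index at least $1$, since $D_v$ is onto and annihilates
$\partial_sv\ne0$. A bubble has positive area, and so contributes at least $2$.
Hence the limit is a single point of $\cM_J(p,q)$. Taking $J^\nu=J$, we see
that $\cM_J(p,q)$ is compact, and therefore finite by (F4). For $J'$ near $J$,
(F4) gives one point of $\cM_{J'}(p,q)$ near each point of $\cM_J(p,q)$, and
the convergence just proved shows that there are no others.
\end{proof}

\section{Rotations about an intersection point}

Let $(M,J_0,\omega)$ be a Hermitian symmetric space of compact type. Then $M$
is simply connected, and its holomorphic isometries act transitively. For each
$p\in M$ there is a one-parameter group $\rho_\theta$ of holomorphic
isometries, the {\it rotations about $p$}, with
$$
\rho_\theta(p)=p,\qquad (d\rho_\theta)_p=\cos\theta+\sin\theta\,J_0 .
$$
For these facts see \cite[Chapter VIII, \S4]{Helgason}. The half-turn
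$\rho_\pi=\rho_{-\pi}$ is the geodesic symmetry $s_p$. It is an involution with
$p$ as an isolated fixed point.

\begin{lem}\label{lem:rotation}
Let $L_k=\mathrm{Fix}(\sigma_k)$, $k=0,1$, be transverse real forms, and let
$\rho_\theta$ be the rotations about $p\in L_0\cap L_1$. Then $\rho_\pi$
preserves $L_0$ and $L_1$, and every $\rho_\theta$ fixes $L_0\cap L_1$
pointwise.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:reverse}
\sigma_k\rho_\theta=\rho_{-\theta}\,\sigma_k\qquad(k=0,1),
\end{equation}
because both sides are isometries that fix $p$ and, as $d\sigma_k$ anticommutes
with $J_0$, have the same differential there. In particular $\rho_\pi$ commutes
with $\sigma_k$, and so preserves $L_k$.

Let $q\in L_0\cap L_1$ and $v=\frac{d}{d\theta}\rho_\theta(q)|_{\theta=0}$. By
\eqref{eq:reverse}, $d\sigma_k(v)=-v$ for both $k$. So $v$ is orthogonal to
$T_qL_0+T_qL_1=T_qM$. Thus $v=0$, and the flow fixes $q$.
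\end{proof}

\section{Vanishing of the boundary operator}

We now take $J_t=J_0$ for all $t$. A real vector field $X$ is called
{\it holomorphic} if its flow preserves $J_0$. On a K\"ahler manifold this
means that $\nabla_{J_0v}X=J_0\nabla_vX$ for all $v$. If the holomorphic
isometries act transitively, such fields span every tangent space.

\begin{pro}[Regularity]\label{pro:regular}
Let $M$ be a closed K\"ahler manifold whose holomorphic vector fields span
every tangent space. Then $J_0$ is regular for any two transverse real forms
$L_k=\mathrm{Fix}(\sigma_k)$, $k=0,1$.
\end{pro}

\begin{proof}
Let $u$ be a $J_0$-strip and let $\eta$ be as in (F1). We must show that
$\eta=0$. Extend $u$ and $\eta$ first to $-1\le t\le1$, and then to all of
$\C$, by
\begin{align*}
u(\bar z)&=\sigma_0u(z), & \eta(\bar z)&=d\sigma_0\,\eta(z),\\
u(z+2i)&=\sigma_1\sigma_0u(z), & \eta(z+2i)&=d(\sigma_1\sigma_0)\,\eta(z).
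\end{align*}
The boundary conditions at $t=0$ make the first extension continuous, and those
at $t=1$ do the same for the second. Since the $\sigma_k$ are anti-holomorphic
isometries, $|\eta|$ is bounded on $\C$, and the differential equations in
\eqref{eq:strip} and \eqref{eq:adjoint} hold wherever $t\notin\Z$.

Let $X$ be a holomorphic vector field. Put $\xi=X\circ u$, so that
$\nabla_s\xi+J_0\nabla_t\xi=0$. Using the Hermitian product
$(a,b)=\langle a,b\rangle+i\langle a,J_0b\rangle$, which is complex linear in
$a$ and conjugate linear in $b$, define $f=(\xi,\eta):\C\to\C$. For $t\notin\Z$
we have
$$
(\partial_s+i\partial_t)f
=(\nabla_s\xi+J_0\nabla_t\xi,\eta)+(\xi,\nabla_s\eta-J_0\nabla_t\eta)=0 .
$$
As $f$ is continuous, it is entire by Morera's theorem. It is bounded by
$\max|X|\cdot\sup|\eta|$ and tends to $0$ along the real axis, so $f=0$ by
Liouville's theorem. The fields $X$ span every tangent space, and hence
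$\eta=0$.
\end{proof}

The pairing in the next statement is that of \cite[Section 4]{IST}.

\begin{pro}[Vanishing]\label{pro:vanishing}
For transverse real forms $L_0,L_1$ of a Hermitian symmetric space of compact
type and any $p,q\in L_0\cap L_1$, the set $\cM_{J_0}(p,q)$ carries an
involution without fixed points.
\end{pro}

\begin{proof}
Let $\rho_\pi$ be the half-turn about $p$. By Lemma \ref{lem:rotation}, it is a
holomorphic isometry preserving $L_0$, $L_1$, $p$ and $q$. Hence
$[u]\mapsto[\rho_\pi\circ u]$ is an involution of $\cM_{J_0}(p,q)$.

Suppose that $\rho_\pi u(z)=u(z+a)$ for all $z$ and some $a\in\R$. Then
$u(z)=u(z+2a)$. If $a\ne0$, then $u$ is periodic in $s$ and tends to $p$, so it
is constant. If $a=0$, then the image of $u$ is a connected subset of
$\mathrm{Fix}(\rho_\pi)$ whose closure contains the isolated point $p$, so $u$
is again constant. This is impossible, as $\mu(u)=1$.
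\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypotheses of Section 2 are satisfied, and $J_0$ is regular by Proposition
\ref{pro:regular}. By Lemma \ref{lem:compact} the sets $\cM_{J_0}(p,q)$ are
finite, and by Proposition \ref{pro:vanishing} their cardinalities are even.
So $\partial_{J_0}=0$. Lemma \ref{lem:compact} now gives $\partial_J=0$ for
$J\in\mathcal J^*$ near $J_0$, which proves the formula for
$HF(L_0,L_1:\Z_2)$. Comparing dimensions, we get $\partial_J=0$ for every
$J\in\mathcal J^*$.
\end{proof}

\section{An extension to complex flag manifolds}

Let $G$ be a compact connected semisimple Lie group, and identify its Lie
algebra $\mathfrak g$ with $\mathfrak g^*$ by the negative of the Killing form.
A {\it complex flag manifold} is a non-zero adjoint orbit
$M\subset\mathfrak g$, with the Kirillov--Kostant--Souriau form $\omega$ and
the invariant complex structure $J_0$ compatible with it. It is a simply
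connected homogeneous K\"ahler manifold. A {\it real flag manifold} in $M$ is a
non-empty set $L=\{x\in M\mid\vartheta x=-x\}$, where $\vartheta$ is an
involutive automorphism of $\mathfrak g$. It is the real form defined by the
anti-holomorphic isometry $\sigma=-\vartheta|_M$
\cite[Proposition 3.1]{IIOST}.

In place of $s_p$, we rotate each strip through half of its own period. Torus
actions reversed by an anti-symplectic involution go back to Duistermaat
\cite{Du}. An involution that depends on the symmetry of the individual strip
is in the spirit of Frauenfelder's work \cite{Fr} on the Arnold--Givental
conjecture.

\begin{proof}[Proof of Theorem \ref{thm:flag}]
Lemma \ref{lem:compact} and Proposition \ref{pro:regular} apply as they stand.
It remains to find an involution of $\cM_{J_0}(p,q)$ without fixed points.

Let $L_k$ be defined by $\vartheta_k$, and let the torus $A\subset G$ be the
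closure of $\exp\R p$. It fixes $p$. Since $\vartheta_kp=-p$, we have
$\sigma_ka=a^{-1}\sigma_k$ on $M$ for all $a\in A$. The skew-symmetric map
$\mathrm{ad}\,p$ is invertible on its image $T_pM$. Hence $\mathrm{ad}\,H$ is
invertible on $T_pM$ for all $H$ near $p$ in the Lie algebra of $A$. Choose
such an $H$ that generates a circle, and put
$\rho_\theta=\mathrm{Ad}(\exp\theta H)$. This is a periodic flow of holomorphic
isometries. It has $p$ as an isolated fixed point, and it satisfies
\eqref{eq:reverse}. By the second paragraph of the proof of Lemma
\ref{lem:rotation}, it also fixes $q$.

For $[u]\in\cM_{J_0}(p,q)$, consider the closed subgroup
$\{\theta\in\R\mid\rho_\theta\circ u=u\}$. It is non-zero because the flow is
periodic. It is not $\R$, because $u$ is non-constant and $p$ is an isolated
fixed point. So it equals $T\Z$ for some $T>0$. Put $u'=\rho_{T/2}\circ u$.
Then
$$
\sigma_ku'(s,k)=\rho_{-T/2}\,u(s,k)=\rho_{T/2}\,u(s,k)=u'(s,k),
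$$
so $u'$ is a $J_0$-strip from $p$ to $q$. It has the same energy as $u$, and
hence has index one by (F2). The number $T$ is the same for $u$, for its
translates and for $u'$. Therefore $[u]\mapsto[u']$ is a well-defined
involution. If $u'(z)=u(z+a)$ for all $z$, then $u(z)=u(z+2a)$, which forces
$a=0$ as before. But $u'=u$ contradicts the choice of $T$.
\end{proof}

\end{document}
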